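\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\calo}{\mathcal O}
\newcommand{\cald}{\mathcal D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{Conjugacy Class Growth of $\SL_2(D)$ and $\SL_3(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra of degree $d$ over a $p$-adic field with residue field $\mathbb F_q$. The $k$th congruence quotient of a compact open subgroup of $\SL_m(D)$ has roughly $q^{\gamma k}$ irreducible representations. We show that
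\[
\gamma=\max\{md-1,\ (m-1)d^2/3\}
\]
if $m=2$, and also if $m=3$ and $d\ne4,5$. For these groups, the leading term of the lower bound of Larsen and Lubotzky is therefore sharp. The proof does not classify the representations. It compares an extremal family of adjoint orbits with nearby families.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\mathbb Q_p$, with ring of integers $\calo$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $\mathbf G\subset\GL_N$ be an absolutely almost simple $K$-group, let $U=\mathbf G(K)\cap\GL_N(\calo)$, and let $U_k$ be the kernel of reduction modulo $\pi^k$. Write $\overline\gamma(U/U_k)$ for the number of conjugacy classes of $U/U_k$, which is also the number of its irreducible representations.

\begin{definition}[{\cite[\S6]{LL}}]
The \emph{conjugacy class growth} of $U$ is
\[
\gamma(U)=\limsup_{k\to\infty}\frac{\log_q\overline\gamma(U/U_k)}{k}.
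\]
\end{definition}

Larsen and Lubotzky found their dichotomy between isotropic and anisotropic groups by estimating this invariant. A maximal torus shows that $\gamma(U)$ is at least the absolute rank. For $\mathbf G(K)=\SL_m(D)$, where $D$ has degree $d$ and $n=md$, they also proved \cite[\S8]{LL} that
\begin{equation}\label{LL}
\gamma(U)\ \ge\ \tfrac13\bigl(\lfloor m^2/4\rfloor d^2-n+1\bigr).
\end{equation}
In \cite[\S11]{LL} they ask for the number of conjugacy classes of $\SL_n(\mathbb Z/p^k\mathbb Z)$, as a step toward the abscissa of convergence of the representation zeta function.

The generating function of the class numbers is rational \cite{dS}. The classes have been listed in type $A_2$ \cite{AOPV,AKOV}, where $\gamma$ equals the rank. In large dimension no such list is expected. Growth faster than the rank is reflected in the reducibility of the jet schemes of the commuting variety, found by Sethuraman and \v Sivic \cite{SS}. The uniform bounds of Aizenbud--Avni \cite{AA} and Budur \cite{Bu} for representation growth come from surfaces of genus at least $2$, and do not give exact exponents.

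We determine $\gamma$ for two infinite families in which it exceeds the rank.

\begin{theorem}\label{main}
Let $\mathbf G(K)=\SL_m(D)$, where $D$ is a central division $K$-algebra of degree $d$, and let $n=md$. Suppose that $m=2$, or that $m=3$ and $d\ne4,5$. Then
\[
\gamma(U)=\max\Bigl\{n-1,\ \frac{(m-1)d^2}{3}\Bigr\}.
\]
More precisely, there is a constant $C$ such that for all $k\ge1$,
\[
C^{-1}q^{\gamma(U)k}\ \le\ \overline\gamma(U/U_k)\ \le\ Ck^{n^2-1}q^{\gamma(U)k}.
\]
\end{theorem}

For example, the growth of $\SL_2(D)$ equals its absolute rank precisely when $d\le5$, and is $d^2/3$ for $d\ge6$. In the two omitted cases the proof gives $11\le\gamma\le12$ for $d=4$, and $50/3\le\gamma\le35/2$ for $d=5$.

This is a partial answer to the question in \cite{LL}. The absolute rank is unbounded in Theorem~\ref{main}, but the $K$-rank is at most $2$. We have not been able to determine the exact conjugacy class growth of $\SL_n(\mathbb Z_p)$ for general $n$, nor its exact abscissa of convergence.

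The main point is the upper bound. By resolution of singularities, there is a family of adjoint orbits with the greatest possible number of parameters per unit of level. We modify this family in two ways: by exchanging the members of a commuting pair, and by moving the base point a short distance in the building. Neither operation can improve it. The resulting inequalities involve only a subalgebra of a central simple algebra over a field.

Some ingredients are familiar. The lower bound refines the construction in \cite[\S8]{LL}. Counting orbits by the average size of a kernel is developed in \cite{Ro}. The passage between integrals, divisors and arcs follows the work of Igusa and of Musta\c t\u a \cite{Mu}. The symmetry between the members of a commuting pair is used in a related way by Premet \cite{Pr}.

In \S2 we express the class numbers as integrals, and in \S3 we bound them from below. Extremal families are introduced in \S4 and studied in \S5. These four sections apply to all $m$. The proof of Theorem~\ref{main} is completed in \S6, and \S7 discusses what remains open.

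\bigskip
\noindent{\bf Notations and Conventions}
\medskip

Throughout, $m\ge2$, $A=M_m(D)$, $\g\subset A$ is the Lie algebra of elements of reduced trace zero, and $\delta=\dim\g=n^2-1$. The form $(x,y)=\mathrm{Trd}(xy)$ is nondegenerate on $\g$. For a $K$-algebra $R$ we write $A(R)=A\otimes_KR$ and $\g(R)=\g\otimes_KR$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Conjugacy classes and integrals}

Fix a Lie lattice $\g_0\subset\g$ and a basis of it, and give $\g_0$ volume $1$. For $x\in\g$ with coordinates $x_i$, put $\|x\|=\max\{1,|x_1|,\dots,|x_\delta|\}$ and
\[
\Psi(x)=\bigl[\g_0:\{z\in\g_0\mid[x,z]\in\g_0\}\bigr].
\]
By the theory of elementary divisors, $\Psi(x)$ is the largest absolute value of a minor of $\ad x$, the empty minor $1$ included. Define
\[
c_k=\int_{\pi^{-k}\g_0}\Psi(x)^{-1}\,dx .
\]
Another choice of $\g_0$ changes $\Psi$ and $\|\cdot\|$ by bounded factors.

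\begin{lemma}\label{classes}
For $\g_0=\g\cap M_N(\calo)$ there is a constant $b$ such that $\overline\gamma(U/U_k)\asymp c_{k-2b}$ for $k\ge2b$.
\end{lemma}

\begin{proof}
For $b$ large, the exponential gives a bijection from $\pi^b\g_0/\pi^k\g_0$ to $U_b/U_k$ which commutes with conjugation. For $Y\in\pi^b\g_0$, the operator $e^{\ad Y}-1$ is $\ad Y$ followed by an automorphism of the $\calo$-module $\g_0$. So $\exp X$ and $\exp Y$ commute modulo $U_k$ if and only if $[X,Y]\in\pi^k\g_0$.

The number of commuting pairs in a finite group is its order times its class number. The number of commuting pairs in $\g_0/\pi^j\g_0$ is $q^{j\delta}c_j$. Hence $\overline\gamma(U_b/U_k)\asymp c_{k-2b}$. Passing from $U_b$ to $U$ changes the class number by a factor of at most $[U:U_b]$.
\end{proof}

It therefore suffices to prove the estimates of Theorem~\ref{main} for $c_k$, with any convenient $\g_0$.

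\section{The lower bound}

\begin{proposition}\label{lower}
There is $c>0$ such that $c_k\ge c\,q^{k(n-1)}$ and $c_k\ge c\,q^{k\lfloor m^2/4\rfloor d^2/3}$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Take $\g_0=\g\cap M_m(\calo_D)$, where $\calo_D$ is the maximal order of $D$. The rank of $\ad x$ is at most $\delta-(n-1)$, so $\Psi\le q^{k(\delta-n+1)}$ on $\pi^{-k}\g_0$. This gives the first inequality.

For the second, use blocks of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Let $\mathfrak u_0\subset\g_0$ be the lower left block, a lattice of rank $u=\lfloor m^2/4\rfloor d^2$. Put
\[
t=\begin{pmatrix}\pi^{-k}&0\\0&1\end{pmatrix},\qquad \g_1=t\g_0t^{-1}.
\]
Then $\pi^k\g_1\subset\g_0\subset\pi^{-k}\g_1$, and both indices equal $q^{k\delta}$. If $x\in\pi^{-2k}\g_1$, then $\ad x$ maps $\pi^k\g_1$ into $\pi^{-k}\g_1$. Consequently
\begin{equation}\label{psi}
\Psi(x)\le q^{2k\delta}\qquad(x\in\pi^{-2k}\g_1).
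\end{equation}

Choose a nonempty compact open set $\Omega\subset\g_0$ of elements with irreducible reduced characteristic polynomial. The set of $g\in A^\times/K^\times$ for which $g\Omega g^{-1}$ meets $\Omega$ is relatively compact. Otherwise, scaling and passing to a limit would give a nonzero singular $g\in A$ and $\omega,\omega'\in\Omega$ with $g\omega=\omega'g$. Then $\ker g$ would be a proper nonzero $\omega$-stable subspace of $D^m$, which is impossible.

For $b$ in a set of representatives of $\mathfrak u_0/\pi^k\mathfrak u_0$, let
\[
\Omega_b=\pi^{-2k}(1+b)\,t\,\Omega\,t^{-1}(1+b)^{-1}\ \subset\ \pi^{-3k}\g_0 .
\]
If $\Omega_b$ meets $\Omega_{b'}$, then $t^{-1}(1+b'-b)t=1+\pi^{-k}(b'-b)$ lies in a fixed compact set. So each point lies in boundedly many of these $q^{ku}$ sets. Each has volume $q^{2k\delta}\mathrm{vol}(\Omega)$, and \eqref{psi} holds on it because $1+b$ normalizes $\g_0$. Thus $c_{3k}\ge c\,q^{ku}$. Since $c_k$ is nondecreasing, we are done.
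\end{proof}

\section{Families of orbits}

Call a finitely generated field extension $\kappa/K$ \emph{admissible} if $D\otimes_K\kappa$ is a division algebra. Purely transcendental extensions of admissible fields are admissible. Put $R=\kappa[[\tau]]$ and $L=\kappa((\tau))$. Let $\cald$ be the $R$-module of derivations of $L$ generated by $\tau\,\partial/\partial\tau$ and by the $K$-derivations of $\kappa$, acting on coefficients. Then $\partial f\in Rf$ for all $\partial\in\cald$ and $f\in L$.

For an $R$-lattice $M\subset\g(L)$, let $M^\vee$ be its dual with respect to $(\ ,\ )$. Let $\ell(M)$ be its length relative to $\g(R)$, normalized so that $\ell(\tau^{-1}\g(R))=\delta$.

\begin{definition}
An \emph{arc} is an element $x\in\g(L)\setminus\g(R)$, for some admissible $\kappa$. Its \emph{level} $a(x)\ge1$ is the order of its pole, and its \emph{leading term} $e\in\g(\kappa)$ is the reduction of $\tau^{a(x)}x$. Put
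\begin{align*}
Z(x)&=\{z\in\g(R)\mid[x,z]\in\g(R)\},\\
T(x)&=\cald x+Rx+\g(R)+[x,\g(R)],\\
N(x)&=\ell(T(x))+\ell(Z(x)).
\end{align*}
\end{definition}

We have $Z(x)^\vee=\g(R)+[x,\g(R)]$, so $N(x)$ is the length of $T(x)/Z(x)^\vee$. One may think of $x$ as the generic member of a family of orbits, and of $N(x)$ as the number of parameters. By duality,
\begin{equation}\label{NY}
N(x)=\length\ Z(x)/(Z(x)\cap Y),
\end{equation}
where
\[
Y=\{z\in\g(L)\mid(z,\cald x+Rx)\subset R\}.
\]

Conjugation by $g\in A(\kappa)^\times$ preserves $a$ and $N$, since
\[
\partial(gxg^{-1})=g\bigl(\partial x+[g^{-1}\partial g,x]\bigr)g^{-1}.
\]
Now adjoin to $\kappa$ a generic scalar $c$ and the coordinates of generic elements $g\in A$ and $b\in\g$. We call $\tilde x=c\,g(x+b)g^{-1}$ the \emph{saturation} of $x$. Differentiating in the new variables shows that, after extension of scalars,
\[
\cald\tilde x=T(\tilde x)=gT(x)g^{-1},\qquad Z(\tilde x)=gZ(x)g^{-1}.
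\]
In particular, saturation preserves $a$ and $N$.

\begin{proposition}\label{extremal}
The ratio $N(x)/a(x)$ attains a maximum $\gamma^*$ on the class of all arcs, and $c_k=O(k^\delta q^{\gamma^*k})$.
\end{proposition}

\begin{proof}
Consider the two morphisms from $\g$ to projective spaces given by $(1,x_1,\dots,x_\delta)$ and by all the minors of $\ad x$, including $1$. By \cite{Hi}, there is a smooth projective compactification $X$ of $\g$ to which both extend, whose boundary $\bigcup E_i$ is a divisor with simple normal crossings. Along $E_i$, let $a_i\ge1$ be the largest pole order of a coordinate and $\Delta_i$ the largest pole order of a minor. Let $w_i+1$ be the pole order of $dx_1\wedge\dots\wedge dx_\delta$.

Call $i$ admissible if $K(E_i)$ is admissible. This holds whenever $E_i$ has a point with admissible residue field. Indeed, if $B$ is the regular local ring of $E_i$ at that point, then the associated graded ring of $D\otimes B$ is a polynomial ring over a division algebra. So $D\otimes B$ is a domain.

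Let $\gamma^*$ be the maximum of $(w_i-\Delta_i)/a_i$ over admissible $i$. For such an $i$, the completion of $K(X)$ along $E_i$ is $K(E_i)((\tau))$. The tautological point $x$ is an arc with
\[
a(x)=a_i,\qquad \ell(Z(x))=-\Delta_i,\qquad \ell(\cald x)=w_i.
\]
Hence some arc has $N/a\ge\gamma^*$.

Conversely, let $x$ be any arc, which we may take to be saturated. It extends to a morphism $\operatorname{Spec}R\to X$. Let $h_i$ be its order of contact with $E_i$. Every $i$ with $h_i>0$ is admissible, and
\[
a(x)=\sum h_ia_i,\qquad \ell(Z(x))=-\sum h_i\Delta_i.
\]
Near the center of the arc, let $y_i$ be local equations of these $E_i$. The form $dx_1\wedge\dots\wedge dx_\delta$ is $\prod y_i^{-w_i}$ times a form with logarithmic poles, and the latter takes values in $R$ on $\cald$. Thus $\ell(T(x))=\ell(\cald x)\le\sum h_iw_i$, and $N(x)\le\gamma^*a(x)$.

Finally, cover $X(K)$ by finitely many small charts. In each chart, every $E_i$ that meets it has a $K$-point, so it is admissible, and we may take it to be a coordinate hyperplane $y_i=0$. On the region where $|y_i|=q^{-h_i}$ for these $i$, we have $\|x\|\asymp q^{\sum h_ia_i}$, and the integral of $\Psi^{-1}$ is $O(q^{\sum h_i(w_i-\Delta_i)})$. Only $O(k^\delta)$ of these regions meet $\pi^{-k}\g_0$. As $\gamma^*\ge0$, each contributes $O(q^{\gamma^*k})$.
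\end{proof}

We call an arc \emph{extremal} if $N(x)=\gamma^*a(x)$.

\section{The stabilizer of an extremal arc}

Let $x$ be an arc of level $a$ with leading term $e$. Let $S\subset\g(\kappa)$ be the image of $Z(x)$, and let $\z$ be the centralizer of $e$ in $\g(\kappa)$. Since $\tau^ax\in Z(x)$ and $[\tau^ax,Z(x)]\subset\tau\g(R)$, we have
\[
e\in S\subset\z .
\]
Moreover, $R+Z(x)=\{z\in A(R)\mid[x,z]\in A(R)\}$ is a ring. So $\kappa+S$ is an associative subalgebra of $A(\kappa)$, with $e$ in its center.

Our first operation allows us to assume that $e$ is a typical element of $S$.

\begin{lemma}\label{swap}
Let $x$ be a saturated arc of level $a$, and let $z$ be a linear combination of a basis of $Z(x)$ whose coefficients are new indeterminates. Then $y=\tau^{-a}z$ is an arc of level $a$, and $N(y)\ge N(x)$.
\end{lemma}

\begin{proof}
The level is $a$ because $S\ne0$. Working over the enlarged field, put
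\[
\Theta=\{(\partial x,\partial y)\mid\partial\in\cald\}\subset\g(L)\oplus\g(L).
\]
The first projection maps $\Theta$ onto $T(x)$. Differentiating in the new indeterminates shows that its kernel contains $0\oplus\tau^{-a}Z(x)$. So $\Theta$ is a lattice, and its length relative to $\g(R)^2$ is at least $N(x)+a\delta$.

The second projection maps $\Theta$ into $T(y)$. Suppose that $\partial y=0$. Both $x$ and $[y,x]$ lie in $\tau^{-a}\g(R)$, hence so do $\partial x$ and $[y,\partial x]=\partial[y,x]$. This says that $\partial x\in\tau^{-a}Z(y)$. So the length of $\Theta$ is at most $N(y)+a\delta$.
\end{proof}

\begin{proposition}\label{generic}
There is an extremal arc with the following properties. Here $e=e_s+e_n$ is the Jordan decomposition, $F=\kappa[e_s]$, and $J$ is the radical of $\kappa+S$.
\begin{enumerate}
\item[(i)] $\kappa+S=F\oplus J$.
\item[(ii)] No element of $S$ has a centralizer in $A(\kappa)$ of smaller dimension than that of $e$.
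\end{enumerate}
\end{proposition}

\begin{proof}
Among extremal arcs, maximize the number $r=\dim_\kappa F$ of distinct eigenvalues of $e$. Subject to this, minimize the dimension of the centralizer of $e$. Saturation changes neither number, so we may assume that the arc is saturated.

By Lemma~\ref{swap}, the generic element of $S$ is the leading term of another extremal arc. It has at least $r$ distinct eigenvalues, since it specializes to $e$. So it has exactly $r$, and its centralizer is at least as large as that of $e$. Semicontinuity gives (ii). It also shows that every element of $(\kappa+S)\otimes\bar\kappa$ has at most $r$ distinct eigenvalues.

Write the semisimple quotient of this algebra as $\prod_{i=1}^lM_{k_i}(\bar\kappa)$. Lifting idempotents gives $\sum k_i\le r$. On the other hand, $F\otimes\bar\kappa$ embeds in the center of the quotient, so $l\ge r$. Therefore $l=r$ and every $k_i$ is $1$, which proves (i).
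\end{proof}

The second operation moves the base point in the building. Let $\nu\in A(\kappa)$ be diagonalizable, with eigenvalues in $\{-1,0,1\}$. Let $\g_{(j)}$, for $-2\le j\le2$, be the eigenspaces of $\ad\nu$ on $\g(\kappa)$. For $z\ne0$, let $j(z)$ be the lowest weight occurring in $z$. The decreasing filtration by the spaces $\bigoplus_{i\ge j}\g_{(i)}$ induces a filtration on every subquotient, whose graded pieces we denote by $\gr_j$.

\begin{proposition}\label{move}
If $x$ is extremal, then for every such $\nu$,
\begin{equation}\label{key}
\bigl(4+j(e)\bigr)\gamma^*\ \le\ \sum_j(4-j)\dim\gr_j\bigl(S/[S,S]\bigr)+\sum_{j>0}j\dim\gr_j(\z/S).
\end{equation}
\end{proposition}

\begin{proof}
Conjugating by $A(\kappa)^\times$, we may assume that $\nu$ is a diagonal matrix with integer entries, so that $\cald\nu=0$. Write $Z=Z(x)$ and $a=a(x)$, and let $M=Z/(Z\cap Y)$ be the module in \eqref{NY}.

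We first find generators of $M$. The map $z\mapsto(z,[x,z])$ identifies $Z/\tau Z$ with a subspace $\mathcal L\subset\g(\kappa)^2$ of dimension $\delta$, whose first projection is $S$. Since $\ad x$ is skew, any $(0,\mu)\in\mathcal L$ has $\mu\in S^\perp$. Counting dimensions gives an exact sequence
\[
0\to S^\perp\to\mathcal L\to S\to0 .
\]
Let $\mathcal C\subset\mathcal L$ be the image of $Z\cap Y$, so that $M/\tau M=\mathcal L/\mathcal C$.

If $z,z'\in Z$, then $(x,[z,z'])\in R$, and for $\partial\in\cald$,
\[
(\partial x,[z,z'])=\partial(x,[z,z'])+([x,z'],\partial z)-([x,z],\partial z')\in R.
\]
Hence $[Z,Z]\subset Z\cap Y$, and the image of $\mathcal C$ in $S$ contains $[S,S]$. Also $\tau^a\g(R)\subset Z\cap Y$, so $\mathcal C$ contains $0\oplus[e,\g(\kappa)]=0\oplus\z^\perp$.

Choose bases of $S/[S,S]$ and of $S^\perp/\z^\perp$ adapted to the filtrations, and represent each basis vector in the corresponding step of the filtration. These give elements $(z_i,\mu_i)\in\mathcal L$ spanning $\mathcal L/\mathcal C$. Attach to them the integers
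\[
b_i=\begin{cases}4-j(z_i)&\text{for the first basis,}\\
\max\{0,-j(\mu_i)\}&\text{for the second basis, where }z_i=0.\end{cases}
\]
As $\gr_{-j}(S^\perp/\z^\perp)$ is dual to $\gr_j(\z/S)$, the sum $\sum b_i$ is the right hand side of \eqref{key}. By Nakayama's lemma, lifts $\tilde z_i\in Z$ of the $(z_i,\mu_i)$ generate $M$.

Now substitute $\tau=\sigma^7$ and extend scalars to $R'=\kappa[[\sigma]]$, keeping the names $Z$, $Y$, $M$. This multiplies the level and the length of $M$ by $7$. Moreover,
\begin{equation}\label{const}
(\tilde z_i,[x,\tilde z_i])\equiv(z_i,\mu_i),\qquad \sigma^{7a}x\equiv e\pmod{\sigma^7}.
\end{equation}
Put $x'=\sigma^4\sigma^\nu x\sigma^{-\nu}$. By \eqref{const}, this is an arc of level $7a-4-j(e)\ge1$.

Let $\g'=\sigma^{-\nu}\g(R')\sigma^\nu=\bigoplus_j\sigma^{-j}R'\g_{(j)}$, a self-dual lattice. Differentiating the powers of $\sigma$ in $x'$ only produces multiples of $x'$ and $[\nu,x']$. Therefore
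\[
\sigma^{-4}\sigma^{-\nu}T(x')\sigma^\nu=R'(\cald x+Rx)+\sigma^{-4}\g'+[x,\g'].
\]
Dualizing as in \eqref{NY}, we find that $N(x')=\length Z'/(Z'\cap Y)$, with the same $Y$ and with
\[
Z'=\{z\in\sigma^4\g'\mid[x,z]\in\g'\}.
\]

We claim that $\sigma^{b_i}\tilde z_i\in Z'$. Since $\sigma^7\g(R')\subset\sigma^4\g'$, it suffices by \eqref{const} to check that $\sigma^{b_i}z_i\in\sigma^4\g'$ and $\sigma^{b_i}\mu_i\in\g'$. For the second basis this is the definition of $b_i$. For the first it follows from $b_i=4-j(z_i)\ge2$.

So the image of $Z\cap Z'$ in $M$ has colength at most $\sum b_i$. This image embeds in $Z'/(Z'\cap Y)$, whence
\[
7a\gamma^*-\sum b_i\ \le\ N(x')\ \le\ \gamma^*\bigl(7a-4-j(e)\bigr).
\]
This is \eqref{key}.
\end{proof}

\section{The upper bound}

We need one fact about division algebras.

\begin{lemma}\label{comm}
Let $D_1$ be a finite dimensional division algebra over $\kappa$, all of whose subfields containing $\kappa$ have degree at most $d$ over $\kappa$. Then $\dim[X,X]\ge\dim X-d$ for every $\kappa$-subspace $X\subset D_1$.
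\end{lemma}

\begin{proof}
Choose $x\in X$ with $[\kappa(x):\kappa]$ maximal. If $x'\in X$ commutes with $x$, the field $\kappa(x,x')$ is generated by $x+cx'$ for some $c\in\kappa$. By maximality, $x'\in\kappa(x)$. So the kernel of $\ad x$ on $X$ has dimension at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m\le3$. By Lemma~\ref{classes} and Propositions~\ref{lower} and~\ref{extremal}, it remains to show that
\begin{equation}\label{goal}
\gamma^*\le\max\{n-1,\ (m-1)d^2/3\}.
\end{equation}

Take an arc as in Proposition~\ref{generic}. Write $F=\prod F_i$ as a product of fields of degrees $r_i$ over $\kappa$, and put $r=\sum r_i$. Let $V=(D\otimes\kappa)^m=\bigoplus V_i$ be the corresponding decomposition. The centralizer of $F$ in $A(\kappa)$ is
\[
B=\prod M_{m_i}(D_i),
\]
with the $D_i$ division algebras. Here $V_i$ is a sum of $m_i$ simple $(F_i\otimes_K D^{\rm op})$-modules. If $t_i$ is the dimension of such a module over $D\otimes\kappa$, the double centralizer theorem gives
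\[
\sum m_it_i=m,\qquad \dim_\kappa D_i=(t_id)^2/r_i .
\]
The maximal subfields of $D_i$ have degree $t_id$ over $\kappa$. In particular $r_i\le t_id$. We have $S=(F\cap\g(\kappa))\oplus J\subset\z\subset B$.

If $J=0$, then \eqref{key} with $\nu=0$ gives $\gamma^*\le r-1\le n-1$. Assume that $J\ne0$. As $m\le3$, exactly one $m_i$ exceeds $1$, say $m_1$. Then $t_1=1$ and $J\subset M_{m_1}(D_1)$. Put $\delta_1=\dim_\kappa D_1=d^2/r_1$.

We claim that $e_n^2=0$ implies $J^2=0$. This is clear if $m_1=2$, so let $m_1=3$ and $e_n^2=0$. The centralizer of $e$ then has dimension at least $5\delta_1$. If some $z\in J$ had $z^2\ne0$, the centralizer of $e_s+z$ would have dimension $3\delta_1$, contrary to Proposition~\ref{generic}(ii). Put $J$ in strictly upper triangular form. Then $z_{12}z_{23}=0$ for all $z\in J$. Since $D_1$ is a division algebra and a vector space is not the union of two proper subspaces, one of $z_{12}$, $z_{23}$ vanishes identically. The claim follows, and two cases remain.

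\medskip
\noindent\emph{Case 1: $J^2=0$.} Let $W=JV$, and choose an $(F_1\otimes_K D^{\rm op})$-complement $W'$ of $W$ in $V_1$. Let $\nu\in B$ act as $1$ on $W$, as $-1$ on $W'$, and as $0$ on the other $V_i$. The part of $B$ of positive weight has weight $2$, contains $J$, and has dimension $u=(m_1-1)\delta_1$. The right hand side of \eqref{key} is therefore at most
\[
4(r-1)+2\dim J+2(u-\dim J)=4(r-1)+2u .
\]
If $r=1$, then $m_1=m$ and $e\in J$, since $e$ has trace zero. So $j(e)=2$ and $\gamma^*\le(m-1)d^2/3$, as required. If $r>1$, we obtain
\begin{equation}\label{one}
\gamma^*\le r-1+\frac{(m_1-1)d^2}{2r_1}.
\end{equation}

\medskip
\noindent\emph{Case 2: $e_n^2\ne0$.} Here $m=m_1=3$ and $r=r_1$. Identify $B$ with $M_3(D_1)$ so that $e_n$ is the standard Jordan block, and let $\nu=\mathrm{diag}(1,0,-1)$. The centralizer of $e$ is $D_1\oplus D_1e_n\oplus D_1e_n^2$, with weights $0,1,2$, and $J\subset D_1e_n\oplus D_1e_n^2$.

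Let $X\subset D_1$ be the space of coefficients of $e_n$ in elements of $J$. Then $[S,S]=[X,X]e_n^2$. Put $\xi=\dim X$, $\eta=\dim\gr_2S$ and $c=\dim[X,X]$. The right hand side of \eqref{key} is
\begin{multline*}
4(r-1)+3\xi+2(\eta-c)+(\delta_1-\xi)+2(\delta_1-\eta)\\
=4(r-1)+3\delta_1+2(\xi-c).
\end{multline*}
By Lemma~\ref{comm}, $\xi-c\le d$. If $r=1$, then $j(e)=1$. Hence
\begin{equation}\label{two}
\gamma^*\le\frac{3d^2+2d}{5}\quad(r=1),\qquad
\gamma^*\le r-1+\frac{3d^2}{4r}+\frac d2\quad(r>1).
\end{equation}

\medskip
It remains to compare \eqref{one} and \eqref{two} with \eqref{goal}. The bounds below are convex in $r_1$, so it is enough to look at the ends of its range.

Let $m=2$. In \eqref{one} we have $2\le r=r_1\le d$, so
\[
\gamma^*\le\max\{1+d^2/4,\ 3d/2-1\}.
\]
The second term is less than $2d-1$. The first is at most $2d-1$ for $d=2,3$, and at most $d^2/3$ for $d\ge4$. This proves \eqref{goal}.

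Let $m=3$. If $m_1=2$, then $1\le r_1\le d$ and $r\le r_1+d$. If $m_1=3$ and $r>1$, then $2\le r=r_1\le d$. So for $r>1$ we get one of the bounds
\[
\max\Bigl\{d+\frac{d^2}2,\ \frac{5d}2-1\Bigr\},\qquad
\max\Bigl\{1+\frac{d^2}2,\ 2d-1\Bigr\},
\]
\[
\max\Bigl\{1+\frac d2+\frac{3d^2}8,\ \frac{9d}4-1\Bigr\},
\]
where the last two occur only if $d\ge2$. Together with the bounds for $r=1$, this gives
\[
\gamma^*\le\max\Bigl\{3d-1,\ \frac{2d^2}3,\ d+\frac{d^2}2,\ \frac{3d^2+2d}5\Bigr\}.
\]
The last two entries are at most $3d-1$ for $d\le3$, and at most $2d^2/3$ for $d\ge6$. This proves \eqref{goal}. For $d=4$ and $d=5$ the maximum is $12$ and $35/2$ respectively.
\end{proof}

\section{Remarks and suggestions for further research}

Theorem~\ref{main} suggests that Proposition~\ref{lower} is always sharp.

\begin{conjecture}
For all $m\ge2$ and all $D$,
\[
\gamma(U)=\max\{n-1,\ \lfloor m^2/4\rfloor d^2/3\}.
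\]
\end{conjecture}

For $\SL_n(\mathbb Z_p)$ this predicts that $\gamma$ equals the rank exactly when $n\le11$.

The results of \S4 and \S5 hold for every $m$. Case 1 of \S6 also gives the conjectured bound for every $m$, provided that $S$ is nilpotent and $S^2=0$. What is missing is an argument which excludes extremal arcs whose leading term has Jordan blocks of length greater than $2$. For $m=3$, Lemma~\ref{comm} is enough. For larger $m$, long blocks can occur alongside short ones, and we have not been able to deduce the sharp bound from \eqref{key}.

It would also be of interest to know whether Theorem~\ref{main} holds in positive characteristic. Our proof uses characteristic zero throughout, notably for the exponential map and for resolution of singularities.

\end{document}
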